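\documentclass[letterpaper,11pt]{article}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{building-block}[lemma]{Building Block}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathop{{\rm E}\/}}
\newcommand{\Sm}{\mathcal{S}_m}
\newcommand{\Pyes}{P_\mathrm{yes}}
\newcommand{\Pno}{P_\mathrm{no}}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}

\title{Simple Proofs for Support Testing in the Huge Object Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Huge Object model, a test draws long binary strings from an unknown distribution and pays for each bit that it reads. Adar, Fischer and Levi proved three lower bounds and two upper bounds for testing whether the support has at most $m$ elements. In particular, they showed that non-adaptive tests need $\Omega(\eps^{-1}\log\eps^{-1})$ queries, even with two-sided error.

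We give short, self-contained proofs of all five bounds. The lower bounds come from one construction, in which we count the samples that receive many queries. The upper bounds come from one application of linearity of expectation to a greedy process. The simpler argument also gains a factor of $\log m$ in the non-adaptive lower bounds, which makes the one-sided one tight.
\end{abstract}

\section{Introduction}

Distribution testing asks how much of an unknown distribution must be seen in order to tell whether it has a property or is far from having it. Goldreich and Ron~\cite{GR} introduced the Huge Object model for the case where a single sample is already too long to read.

A basic property is $\Sm$, that of having at most $m$ elements in the support. When samples are seen in full and distance is variation distance, testing it takes $\Theta(\eps^{-1}m/\log m)$ samples (see~\cite{Wang} and its references). For huge objects, the first tests were given in~\cite{GR,AF}. Adar, Fischer and Levi~\cite{AFL} then found that adaptivity matters: for fixed $m\ge2$ the query complexity is $\Theta(\eps^{-1})$ with it and $\Theta(\eps^{-1}\log\eps^{-1})$ without it. They also determined the one-sided complexity up to a logarithmic factor for all $m$.

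Their proofs, which are the only earlier ones that we know of, use different tools for different bounds. These include colorings of contradiction graphs, Hansel's lemma on bipartite covers, secret-sharing code ensembles, an extremal argument over ranked ``compositions'', and a ``fishing expedition'' stopping rule. We show that two elementary counting arguments suffice.

\subsection{Definition of the model}

The input is a distribution $P$ over $\{0,1\}^n$. An algorithm takes independent samples from $P$, and each \emph{query} reveals one chosen bit of one sample. It is \emph{non-adaptive} if its queries depend only on its coins. We view a randomized algorithm as a distribution over finitely many deterministic ones, each having positive probability.

Let $d(x,y)$ be the fraction of indices at which $x$ and $y$ differ, and let $d(x,A)=\min_{y\in A}d(x,y)$. Distributions are compared by the earth mover's distance with respect to $d$. The cheapest way to move $P$ onto a set $A$ sends every string to a nearest member of $A$, so the definition of a test takes the following form.

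\begin{definition}[$\eps$-test]
A distribution $P$ is \emph{$\eps$-far} from $\Sm$ if $\E_{x\sim P}[d(x,A)]>\eps$ for every $A\subseteq\{0,1\}^n$ with $1\le|A|\le m$. An \emph{$\eps$-test} for $\Sm$ accepts members of $\Sm$ and rejects $\eps$-far inputs, in both cases with probability above $\frac23$. It is \emph{one-sided} if it never rejects a member of $\Sm$.
\end{definition}

Throughout, $m\ge2$ and $0<\eps\le\frac12$, the base of $\log$ is $2$, and all hidden constants are absolute.

\subsection{Summary of our results}

\paragraph{Table of results}
The main result of~\cite{AFL} consists of the five bounds in the middle column, the first being the one that its authors single out. We prove all five. As in~\cite{AFL}, the lower bounds are for $\eps$ below an absolute constant and for long enough strings.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
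\hline
Test & Bound of~\cite{AFL} & Proved here & Theorem\\
\hline
Non-adaptive, two-sided & $\Omega(\eps^{-1}\log\eps^{-1})$ & $\Omega(\eps^{-1}\log\eps^{-1}\log m)$ & \ref{th:lower}\\
\hline
Non-adaptive, one-sided & $\Omega(\eps^{-1}m(\log\eps^{-1}+\log m))$ & $\Omega(\eps^{-1}m\log\eps^{-1}\log m)$ & \ref{th:lower}\\
 & $O(\eps^{-1}m\log\eps^{-1}\log m)$ & the same & \ref{th:na}\\
\hline
Adaptive, one-sided & $\Omega(\eps^{-1}m\log m)$ & the same & \ref{th:lower}\\
 & $O(\eps^{-1}m\log m\log\min\{\eps^{-1},m\})$ & the same & \ref{th:ad}\\
\hline
\end{tabular}
\end{center}

\paragraph{Tight one-sided bounds}
The second and third rows now match, as conjectured in~\cite{AFL}. That paper also asks to close the gap between the last two rows. Appendix~\ref{apx} does so with an adaptive test that makes $O(\eps^{-1}m\log m)$ queries. Nothing in the table depends on the appendix.

\paragraph{Earlier ideas that we use}
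From~\cite{AFL} we keep the random set of active indices whose density ranges over $\log\eps^{-1}$ scales, the geometric sum over these scales, and the use of a short repeated code to disguise rare samples. Comparing a code of large dual distance with uniform strings is standard (see~\cite{BFLR}). Bshouty's lower bound for testing binary rank~\cite{Bshouty} is also close to ours: it plants uniform bits in a hidden rectangle, completes the answers to a legal input, and evaluates the same geometric sum.

Our tests are variants of those of~\cite{AFL}. Nested index sets, sequences of samples with monotone distance thresholds, and the separate treatment of distances below about $1/m$ all appear there. Building Block~\ref{bb:compare} is essentially from~\cite{AF,AFL}. The trade-off between the number of samples and the queries spent on each is Levin's work investment strategy (see~\cite{G}), and the greedy process resembles Meyerson's rule~\cite{Meyerson} of keeping a point with probability proportional to its distance from those kept so far. Our contribution is the analysis, mainly Lemmas~\ref{lem:growth} and~\ref{lem:deep}.

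\subsection{Open problems}

\paragraph{Two-sided bounds}
Our methods do not determine the two-sided complexity when $m$ grows. The question of~\cite{AFL} whether $\Omega(m)$ queries are needed for constant $\eps$ is not addressed here.

\section{Preliminaries}

Random indices are always drawn uniformly and independently. Two samples are \emph{separated} if both were queried at some index at which they differ, and a set of samples is separated if all its pairs are. Our tests reject only when they hold a separated set of size $m+1$, so they are all one-sided.

Let $s=\ceil{6m/\eps}$. Both upper bounds rest on the following lemma.

\begin{lemma}[Growth lemma]\label{lem:growth}
Let $P$ be $\eps$-far from $\Sm$, and let $f_1,\ldots,f_T:[0,1]\to[0,1]$ be non-decreasing functions with $\sum_i f_i(\delta)\ge s\delta-m$ for all $\delta\in[0,1]$. Consider a random process $A_0\subseteq\cdots\subseteq A_T\subseteq\{0,1\}^n$ with $|A_0|=1$ and $|A_T|\le m+1$. Suppose that whenever $|A_{i-1}|\le m$, round $i$ draws a fresh sample $x_i\sim P$ and enlarges the set with probability at least $f_i(d(x_i,A_{i-1}))$, conditioned on $x_i$ and on the earlier rounds. Then $\Pr[|A_T|\le m]\le\frac15$.
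\end{lemma}

\begin{proof}
Let $F$ be the event $|A_T|\le m$, and let $x\sim P$ be independent of the whole process. The pair $(x_i,A_{i-1})$ is distributed as $(x,A_{i-1})$, and $A_{i-1}\subseteq A_T$. Hence round $i$ enlarges the set with probability at least
\[
\E\left[1_{|A_{i-1}|\le m}\,f_i(d(x,A_{i-1}))\right]\ge\E\left[1_F\,f_i(d(x,A_T))\right].
\]
At most $m$ rounds enlarge the set. Summing over $i$ and using that $P$ is $\eps$-far,
\[
m\ge\E\left[1_F\,(s\cdot d(x,A_T)-m)\right]\ge(s\eps-m)\Pr[F]\ge5m\Pr[F].\qedhere
\]
\end{proof}

\section{Overview of our proofs}

\subsection*{Lower bounds (Theorem~\ref{th:lower})}

Take a code with at most about $m/2$ words in which every $r$ bits are uniform. A typical sample carries a codeword, while a rare ``noisy'' sample carries a uniform word. A sample of which at most $r$ of these bits were read gives no hint of its type, and a codeword can account for its answers. So a two-sided test must read more than $r$ bits of some noisy sample, and a one-sided test must do so for $m/2$ noisy samples.

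The word is written on an $\alpha$ fraction of the indices, and the noise rate is about $\eps/\alpha$. A non-adaptive test therefore needs at least about $\alpha/\eps$ samples with about $r/\alpha$ queries each, and it pays for this separately at each scale $\alpha$. The argument looks at one sample at a time. This is why it needs no contradiction graph, no covering lemma and no conditioning on a bad event.

\subsection*{Upper bounds (Theorems~\ref{th:na} and~\ref{th:ad})}

Give the $i$-th sample the threshold $i/s$, and keep it if it is at least that far from the samples kept before it. A string at distance $\delta$ passes about $s\delta$ thresholds, which is what Lemma~\ref{lem:growth} requires. The thresholds increase, so every earlier sample has already been queried at the indices needed to separate it from a later one. This single pass replaces the ranking of compositions and the union bound over them.

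The small thresholds are the expensive ones, and the adaptive test replaces those below $1/m$ by direct comparisons. Reversing the order of~\cite{AFL}, we handle the small distances first. The rest of the test is then non-adaptive and needs no stopping rule.

\section{Superlinear lower bounds for $m$-support tests}

\begin{theorem}\label{th:lower}
Let $\eps\le\frac1{64}$, and consider an $\eps$-test for $\Sm$ over $\{0,1\}^n$ that makes at most $q$ queries.
\begin{enumerate}
\item[(a)] If it is non-adaptive and $n\ge\eps^{-1}\log m$, then $q=\Omega(\eps^{-1}\log\eps^{-1}\log m)$.
\item[(b)] If it is non-adaptive and one-sided and $n\ge\eps^{-1}\log m$, then $q=\Omega(\eps^{-1}m\log\eps^{-1}\log m)$.
\item[(c)] If it is one-sided and $n\ge16\log m$, then $q=\Omega(\eps^{-1}m\log m)$.
\end{enumerate}
\end{theorem}

We begin with the code, which comes from the classical Gilbert--Varshamov argument.

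\begin{lemma}\label{lem:code}
There are integers $r>\frac19\log m$ and $b\le16\log m$ and a set $H\subseteq\{0,1\}^b$ such that:
\begin{enumerate}
\item[(i)] $|H|\le m/2+1$, and any $r$ bits of a uniform member of $H$ are uniform and independent.
\item[(ii)] The uniform distribution over $\{0,1\}^b$ is $\frac1{32}$-far from $\Sm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r\ge1$ be the largest integer with $2^{7r-6}\le m/2+1$, and let $b=16r$. Then $2^r\le m<2^{7r+2}$, which gives the bounds on $r$ and $b$. Put $\nu=\sum_{i<r}\binom bi$. We have $\nu\le2^{7r-7}$: this is trivial for $r=1$, and otherwise $\nu\le(eb/(r-1))^{r-1}\le(32e)^{r-1}$.

Choose $v_1,\ldots,v_b\in\mathbb F_2^{7r-6}$ in turn, each time avoiding the at most $\nu$ sums of fewer than $r$ earlier vectors (including the empty sum). Any $r$ of these vectors are linearly independent, so the image $H$ of the linear map $z\mapsto(\langle z,v_j\rangle)_{j\le b}$ satisfies (i).

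Given at most $m$ words, at most $m\nu<2^{b-1}$ words differ from one of them in fewer than $r$ bits. The other words are at distance at least $r/b=\frac1{16}$ from all of them, which gives (ii).
\end{proof}

The code is needed only for the factors of $\log m$. To get the bounds $\Omega(\eps^{-1}\log\eps^{-1})$ and $\Omega(\eps^{-1}m\log\eps^{-1})$ of~\cite{AFL}, one can keep $b$ and read the rest of this section with $r=1$ and $H=\{0^b,1^b\}$.

\begin{definition}[$\Pyes$ and $\Pno$ for a set $B$]\label{def:hard}
Let $B\subseteq\{1,\ldots,n\}$ have size $tb$ for an integer $t$, and density $\alpha=tb/n\ge32\eps$. Let $p=32\eps/\alpha$. For $w\in\{0,1\}^b$, let $\phi(w)\in\{0,1\}^n$ have $t$ consecutive copies of $w$ on $B$ and zeros elsewhere.

A sample of $\Pyes$ is $\phi(w)$ for a uniform $w\in H$. A sample of $\Pno$ is drawn from $\Pyes$ with probability $1-p$. Otherwise it is called \emph{noisy}, and it is $\phi(w)$ for a uniform $w\in\{0,1\}^b$.
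\end{definition}

\begin{lemma}
For every such $B$, $\Pyes$ is in $\Sm$ and $\Pno$ is $\eps$-far from $\Sm$.
\end{lemma}

\begin{proof}
The first claim holds since $|H|\le m$. For the second, let $1\le|A|\le m$, and let $A_c\subseteq\{0,1\}^b$ be the restriction of $A$ to the indices of the $c$-th copy. Then $d(\phi(w),A)\ge\frac bn\sum_{c=1}^t d(w,A_c)$. By (ii), the expected distance of a noisy sample from $A$ exceeds $\alpha/32=\eps/p$.
\end{proof}

Call a sample \emph{deep} if it receives more than $r$ queries inside $B$.

\begin{lemma}\label{lem:deep}
Fix $B$, and let $D$ be the number of deep samples in a run of an $\eps$-test on $\Pno$. If the test is non-adaptive then $p\E[D]\ge\frac13$. If it is one-sided then $p\E[D]\ge\frac m3$.
\end{lemma}

\begin{proof}
Fix the coins of a non-adaptive test. This fixes $D$, and the answers from different samples are independent. By (i), the answers from a sample that is not deep have the same distribution under $\Pyes$ and $\Pno$. For a deep sample, the two distributions are at variation distance at most $p$. So the two acceptance probabilities differ by at most $pD$. Averaged over the coins, they must differ by at least $\frac13$.

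Now consider a one-sided test, and let $Z$ count the samples that are both noisy and deep. Fix the coins and all samples but one, say $\phi(w)$. To decide whether this sample becomes deep, run the test until it halts or is about to query the sample inside $B$ for the $(r+1)$-st time. This is a decision tree that reads at most $r$ bits of $w$. By (i), each of its leaves is equally likely whether or not the sample is noisy. Being deep is thus independent of being noisy, and $\E[Z]=p\E[D]$.

Take a rejecting run. By (i), every noisy sample that is not deep can be replaced by a member of $\phi(H)$ without changing any answer. The samples then lie in a set of at most $|H|+Z$ strings, and the test rejects the uniform distribution over this set with positive probability. Hence $|H|+Z\ge m+1$, and so $Z\ge m/2$. Since $\Pno$ is rejected with probability above $\frac23$, we get $\E[Z]\ge m/3$.
\end{proof}

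\begin{proof}[Proof (of Theorem~\ref{th:lower})]
For (c), take any $B$ with $t=\floor{n/b}$, so that $\alpha>\frac12$ and $p<64\eps$. We always have $D\le q/r$, so Lemma~\ref{lem:deep} gives $q\ge mr/(192\eps)$.

For (a) and (b), let $\alpha$ range over the numbers $2^ab/n$ in $[32\eps,1]$, where $a\ge0$ is an integer. As $b/n\le32\eps$, there are $L\ge\floor{\log\eps^{-1}}-5\ge\frac17\log\eps^{-1}$ of them. For each one, let $B$ be a uniformly random set of density $\alpha$.

Fix the coins, and consider a sample that is queried at $k\ge1$ indices. Any two of them both lie in $B$ with probability at most $\alpha^2$, and a deep sample has at least $\binom{r+1}2$ such pairs. By Markov's inequality, the sample is deep with probability at most $\min\{1,u^2\}$, where $u=\alpha k/r$. Since $u$ doubles from one scale to the next,
\[
\sum_\alpha\frac{32\eps}{\alpha}\Pr_B[\text{the sample is deep}]
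\le\frac{32\eps k}{r}\sum_\alpha\min\{u^{-1},u\}\le\frac{128\eps k}{r}.
\]
Summing over the samples and averaging over the coins gives $\sum_\alpha p\E[D]\le128\eps q/r$. By Lemma~\ref{lem:deep}, each of the $L$ terms is at least $\frac13$ in case (a) and at least $\frac m3$ in case (b). Hence $q\ge Lr/(384\eps)$ and $q\ge mLr/(384\eps)$, respectively.
\end{proof}

\section{Non-adaptive one-sided $m$-support test}

Algorithm~\ref{alg:stairs} has two parameters, so that the next section can use it too.

\begin{algorithm}[H]
\caption{The staircase}\label{alg:stairs}
\begin{algorithmic}
\State \textbf{parameters} A separated set $A$ with $1\le|A|\le m$, and an integer $h$ with $m\le h\le s$.
\State \textbf{let} $\ell_i=\ceil{3(s/i)\ln(m+1)}$ for $h\le i\le s$.
\State \textbf{choose} random indices $j_1,\ldots,j_{\ell_h}$, and query every member of $A$ at all of them.
\For{$i$ \textbf{from} $h$ \textbf{to} $s$}
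\State \textbf{take} a sample $x_i$ and query it at $j_1,\ldots,j_{\ell_i}$.
\EndFor
\State \textbf{reject} if $A\cup\{x_h,\ldots,x_s\}$ has a separated subset of size $m+1$, and otherwise \textbf{accept}.
\end{algorithmic}
\end{algorithm}

Since $h\ge m$, the number of queries is at most
\begin{equation}\label{eq:cost}
m\ell_h+\sum_{i=h}^s\ell_i=O\big(s\log m\cdot(1+\log(s/h))\big).
\end{equation}

\begin{definition}[Greedy extension]
Start with $A$. For $i=h,\ldots,s$, add $x_i$ if the current set has at most $m$ members and $x_i$ is at distance at least $i/s$ from it. The resulting set is denoted by $A^*$.
\end{definition}

The set $A^*$ is used only in the analysis. Its steps are rounds as in Lemma~\ref{lem:growth}, with the functions $\delta\mapsto1_{\delta\ge i/s}$. For $\delta\in[0,1]$ these satisfy
\begin{equation}\label{eq:count}
\sum_{i=h}^s1_{\delta\ge i/s}\ge\max\{0,s\delta-h\}.
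\end{equation}

\begin{lemma}\label{lem:stairs}
Algorithm~\ref{alg:stairs} accepts with probability at most $\Pr[|A^*|\le m]+\frac19$.
\end{lemma}

\begin{proof}
The set $A^*$ does not depend on $j_1,\ldots,j_{\ell_h}$. Fix $A$ and samples for which $|A^*|=m+1$. Pairs within $A$ are already separated. In any other pair, the later member $x_i$ is at distance at least $i/s$ from the earlier one, and both are queried at $j_1,\ldots,j_{\ell_i}$. Such a pair fails to be separated with probability at most $e^{-\ell_i i/s}\le(m+1)^{-3}$. The union bound gives $\binom{m+1}2(m+1)^{-3}\le\frac19$.
\end{proof}

\begin{theorem}\label{th:na}
$\Sm$ has a non-adaptive one-sided $\eps$-test with $O(\eps^{-1}m\log\eps^{-1}\log m)$ queries.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:stairs} with $h=m$ and with $A$ consisting of one sample. The query bound follows from~\eqref{eq:cost}. By~\eqref{eq:count} and Lemmas~\ref{lem:growth} and~\ref{lem:stairs}, an $\eps$-far input is accepted with probability at most $\frac15+\frac19<\frac13$.
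\end{proof}

\section{Adaptive one-sided $m$-support test}

\begin{building-block}[A comparison, after~\cite{AF,AFL}]\label{bb:compare}
Let $A$ be a separated set with $1\le|A|\le m$, and let $x$ be another sample. Using at most $3m$ queries, we can separate $x$ from all of $A$ with probability at least $\frac12\min\{1,m\cdot d(x,A)\}$.
\end{building-block}

\begin{proof}
Initially all members of $A$ are candidates. While there are two candidates, query $x$ at an index that separates them, and discard the one that disagrees with $x$. Then query $x$ and the last candidate $y$ at $m$ random indices. This separates them with probability at least $1-e^{-m\cdot d(x,y)}\ge\frac12\min\{1,m\cdot d(x,A)\}$.
\end{proof}

\begin{theorem}\label{th:ad}
$\Sm$ has a one-sided $\eps$-test with $O(\eps^{-1}m\log m\cdot\min\{\log\eps^{-1},\log m\})$ queries.
\end{theorem}

\begin{proof}
For $\eps\ge1/m$ use Theorem~\ref{th:na}. Otherwise let $h=\ceil{s/m}$, so that $m\le h\le s$. Start with a set $A$ of one sample. Repeat $2h$ times: draw a sample, compare it with $A$, and add it to $A$ if the comparison succeeds. Reject as soon as $|A|=m+1$. If this does not happen, run Algorithm~\ref{alg:stairs} with $A$ and $h$.

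The comparisons cost at most $6mh=O(s)$ queries, and by~\eqref{eq:cost} the staircase costs $O(s\log^2m)$. For soundness, view the comparisons followed by the greedy extension as one process. By Building Block~\ref{bb:compare} and~\eqref{eq:count}, its functions add up to at least
\[
h\min\{1,m\delta\}+\max\{0,s\delta-h\}\ge\min\{h,s\delta\}+\max\{0,s\delta-h\}=s\delta.
\]
By Lemmas~\ref{lem:growth} and~\ref{lem:stairs}, an $\eps$-far input is accepted with probability at most $\frac15+\frac19<\frac13$.
\end{proof}

This completes the proof of all five bounds.

\appendix

\section{An optimal adaptive test}\label{apx}

Here we go beyond the bounds of~\cite{AFL} and match Theorem~\ref{th:lower}(c). The idea is to keep querying a sample only while the answers eliminate candidates fast enough. As in the halving algorithm of online learning, the cost is charged to the logarithm of the number of candidates.

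\begin{lemma}\label{lem:filter}
Let $A\subseteq\{0,1\}^N$ be a fully known set with $1\le|A|\le m$. There is a procedure that makes $O(\log m)$ expected queries to any $x\in\{0,1\}^N$ and has the following guarantee. If $\delta=d(x,A)\ge\frac1{2m}$, then with probability at least $\delta/4$ it finds a disagreement of $x$ with every member of $A$.
\end{lemma}

\begin{proof}
Let $K=\ceil{\log(2m^2)}$. Draw a uniform $u\in(0,1)$, and for $0\le a\le K$ draw a list $I_a$ of $2^a$ random indices. Let $V_0=A$, and let $V_{a+1}$ consist of the members of $V_a$ that agree with $x$ on $I_a$. The procedure queries $I_0,\ldots,I_K$ in order. After $I_a$ it stops with success if $V_{a+1}=\emptyset$, and otherwise it gives up if
\[
2^au>1+\ln(|V_a|/|V_{a+1}|).
\]

For the cost, fix the lists. The list $I_{a+1}$ is queried only if $V_{a+1}\ne\emptyset$, and then with probability at most $2^{-a}(1+\ln(|V_a|/|V_{a+1}|))$ over $u$. Its length is $2^{a+1}$, so the logarithms telescope and the expected cost is at most $1+2K+2\ln m$.

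For the guarantee, it suffices to show that each fixed $u\le\delta/2$ succeeds with probability at least $\frac12$. Write $z=2^au$. Giving up after $I_a$ requires $z>1$ and $|V_{a+1}|>e^{1-z}|V_a|$. Given $V_a$, we have $\E[|V_{a+1}|]\le e^{-2^a\delta}|V_a|\le e^{-2z}|V_a|$, so by Markov's inequality this has probability at most $e^{-1-z}$. Since $z$ doubles at each step, the total probability of giving up is at most $\sum_{j\ge1}e^{-1-j}<0.22$. Finally, $\Pr[V_{K+1}\ne\emptyset]\le me^{-2^K\delta}\le me^{-m}<0.28$.
\end{proof}

To make the stored samples fully known, we restrict them to a random list of indices, as in~\cite{GR}.

\begin{theorem}
$\Sm$ has an adaptive one-sided $\eps$-test with $O(\eps^{-1}m\log m)$ queries.
\end{theorem}

\begin{proof}
Let $T=\ceil{144m/\eps}$, $\tau=\max\{\eps/2,1/m\}$ and $N=\ceil{16\tau^{-1}\ln T}$. Draw samples $x_0,\ldots,x_T$ and a list $J$ of $N$ random indices. Start with $A=\{x_0\}$. Every member of $A$ is queried on all of $J$. In round $i=1,\ldots,T$, apply Lemma~\ref{lem:filter} to the restrictions $x_i|_J$ and $A|_J$, and with probability $1/m$ also apply Building Block~\ref{bb:compare} to $x_i$ and $A$. If either succeeds, add $x_i$ to $A$, which remains separated. Reject once $|A|=m+1$, and accept if this never happens.

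The expected number of queries is at most $(m+1)N+O(T\log m)$. Since $\ln T\le5+2\ln m+\frac1{m\eps}$ and $\tau^{-1}=\min\{2/\eps,m\}$, we have $N=O(\eps^{-1}\log m)$. So the expected cost is $O(\eps^{-1}m\log m)$.

Let the input be $\eps$-far, and let $F$ be the event of acceptance. Let $X_i$ indicate that some $y\in\{x_0,\ldots,x_{i-1}\}$ has $d(x_i,y)\ge\tau$ and $d(x_i|_J,y|_J)<\frac12d(x_i,y)$. Chernoff's bound states that a binomial variable of mean $\mu$ is below $\mu/2$ with probability at most $e^{-\mu/8}$. The samples are independent of $J$, so $\E[X_i]\le Te^{-\tau N/8}\le1/T$.

Suppose that round $i$ is reached. Condition on $J$, on $x_i$ and on the earlier rounds, and let $\delta=d(x_i,A)$. We claim that the round succeeds with probability at least $\frac18(\delta-\eps/2)-X_i$. This is trivial if $X_i=1$ or $\delta\le\eps/2$. If $\delta\le1/m$, the comparison alone gives $\delta/2$. In the remaining case $\delta>\tau$ and $X_i=0$, so $d(x_i|_J,A|_J)\ge\delta/2\ge\frac1{2m}$, and Lemma~\ref{lem:filter} gives $\delta/8$.

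Each round is reached with probability at least $\Pr[F]$, and given that it is reached, $\delta$ has expectation above $\eps$. At most $m$ rounds succeed, so
\[
m\ge T\left(\frac{\eps}{16}\Pr[F]-\frac1T\right)\ge9m\Pr[F]-1,
\]
and hence $\Pr[F]\le\frac16$. To bound the cost in the worst case, stop and accept once it exceeds ten times the bound on its expectation. By Markov's inequality the error is then at most $\frac16+\frac1{10}<\frac13$.
\end{proof}

\end{document}
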